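\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\X}{\mathcal{X}}

\title{\scshape Agenda-manipulation by adjacent swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee ranks alternatives by pairwise majority votes, in an order chosen by a self-interested chair. Curello and Sinander (2023) showed that three properties of the chair's strategy coincide: regret-freeness, efficiency, and the avoidance of two kinds of error. I give a proof of about a page. It follows the chair's \emph{draft}, which combines the decisions taken so far with her own preference on every open question. An error is simply a vote between alternatives that are not adjacent in the draft, and reversing that one pair in the draft yields a majority will under which the error is regretted.
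\end{abstract}

\section{Introduction}

A committee that must put candidates or projects in order can do so by voting on them two at a time, and filling in whatever follows by transitivity. Since majorities may cycle, the result depends on which pairs come up first. A chair who picks the pairs therefore has some power, even if she cannot predict a single vote.

Curello and Sinander (2023), henceforth CS, determined how she should use it. They call a strategy \emph{regret-free} if, however the committee votes, hindsight reveals no attainable ranking that the chair would unambiguously have preferred. They show that insertion sort is such a strategy, and they characterise all such strategies in two ways. In terms of outcomes, a strategy must be \emph{efficient}: when chair and majority agree about a pair, they get their way. In terms of behaviour, it must never \emph{miss an opportunity} or \emph{take a risk}. Their proof of this characterisation is long, involving several lemmata, an order-extension theorem and a delicate case analysis.

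This paper gives a short proof. Imagine that the chair keeps a \emph{draft} of the final ranking. It respects every decision already taken, and settles each remaining pair as she would like. Writing out the definitions shows that the two errors are really one: offering a pair whose members are separated in the draft by a third alternative.

Both halves of the characterisation follow. If the chair offers only adjacent pairs, then each vote either leaves the draft alone or swaps the two alternatives voted on. A pair can then end up the wrong way round for her only if the majority voted for that, which is efficiency. Suppose instead that she at some point offers a non-adjacent pair. The committee might agree with her current draft on everything except that pair. She then loses the vote, and ends up with something worse than the draft. Yet she could have had the draft, by offering its adjacent pairs.

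The same argument shows that insertion sort is regret-free, proves in a few lines that the characterisation is tight, and covers CS's extensions to indecisive votes and observable ballots. Everything is proved from the definitions.

\subsection{Related literature}

The study of agendas goes back to Black (1958) and Farquharson (1969), and mostly concerns the choice of a single alternative. The ranking model used here, its vocabulary, and the theorems and propositions below are due to CS; my contribution is the proof.\footnote{References to their numbering are to the version of arXiv:2001.11341 dated 28 September 2022.} I know of no earlier proof of the characterisation other than theirs. I retain two short steps of it, reproduced below: the description of reachable rankings, and the passage from efficiency to regret-freeness. The device of reversing one pair in a ranking also appears in one case of their argument, applied to a different ranking. I compare the two proofs in \S\ref{sec:compare}.

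The draft has a precedent in combinatorics, where the chair's partial order over rankings is known as the \emph{weak order} on permutations. Bj\"orner and Wachs (1991) characterised the posets whose linear extensions form an interval of the weak order. Chatel, Pilaud and Pons (2019) obtain the extremal linear extension of a poset, when it has one, by orienting all incomparable pairs according to a fixed reference order. The draft is that construction. What I add is the link between adjacency in the draft and the chair's errors. No result from these papers is needed.

Sorting by adjacent swaps is classical (Knuth, 1998, \S5.2), as is the existence of a Hamiltonian path in every tournament (R\'edei, 1934). Closer to the present setting is the `local Kemenization' of Dwork, Kumar, Naor and Sivakumar (2001). It uses insertion to turn an initial list into one whose adjacent pairs respect the majority, overturning the initial list only where a majority wishes it. That last property is efficiency in the sense used here.

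\subsection{Roadmap}

The model is in \S\ref{sec:env}. I introduce the draft in \S\ref{sec:draft} and prove the characterisation (Theorem~\ref{thm:main}) in \S\ref{sec:main}. Existence and tightness are deduced in \S\ref{sec:further}, and the extensions in \S\ref{sec:concl}. The appendix, which is independent of the rest, condenses CS's proof of their remaining theorem, on the priorities of insertion sort.

\section{Environment}\label{sec:env}

Let $\X$ be a finite set of alternatives. A \emph{proto-ranking} is a strict partial order on $\X$, and a \emph{ranking} is a strict linear order; $x\,P\,y$ means that $P$ puts $x$ above $y$. Distinct alternatives are \emph{unranked} by $P$ if neither is above the other. They are \emph{adjacent} in a ranking if no alternative lies between them. The chair's preference is a ranking $\succ$. The committee is described by its \emph{majority will} $W$, which may be any total and asymmetric relation on $\X$.

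\subsection{Interaction}

Starting from the empty proto-ranking, the chair repeatedly offers an unranked pair $x,y$. If $x\,W\,y$, then $x$ wins, and the proto-ranking $P$ is replaced by the transitive closure of $P\cup\{(x,y)\}$. Play stops once the proto-ranking is a ranking.

A \emph{history} lists the pairs offered so far and their winners. A \emph{strategy} selects an unranked pair at every non-terminal history. Its \emph{outcome} under $W$ is the final ranking, and its \emph{path} consists of the histories that it generates under some majority will. A history on the path is generated under every majority will that agrees with the votes recorded in it.

\subsection{Reachable rankings}

A ranking is \emph{$W$-reachable} if some strategy has it as outcome under $W$.

\begin{observation}[CS]\label{obs:reach}
A ranking $R$ is $W$-reachable iff $x\,W\,y$ whenever $x$ is immediately above $y$ in $R$.
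\end{observation}

\begin{proof}
Adjacent alternatives cannot have been ranked through a third one, so they must have been voted on. Conversely, if the condition holds, then offering the adjacent pairs of $R$ from the top down produces $R$.
\end{proof}

A ranking is the transitive closure of its adjacent pairs. So if two rankings differ, then each has an adjacent pair that the other reverses.

\subsection{Regret-freeness and efficiency}

A ranking $R'$ is \emph{more aligned with $\succ$} than a ranking $R$ if $a\succ b$ and $a\,R\,b$ together imply $a\,R'\,b$. A ranking $R$ is \emph{$W$-unimprovable} if no $W$-reachable $R'\neq R$ is more aligned with $\succ$ than $R$. It is \emph{$W$-efficient} if $a\succ b$ and $a\,W\,b$ together imply $a\,R\,b$.

\begin{definition}
A strategy is \emph{regret-free} if it yields a $W$-unimprovable outcome under each majority will $W$. It is \emph{efficient} if it yields a $W$-efficient outcome under each $W$.
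\end{definition}

\subsection{Errors}

\begin{definition}\label{def:error}
Let $x\succ y$ be unranked by the current proto-ranking $P$. Offering $x,y$ is an \emph{error} if some $z\in\X$ satisfies one of the following:
\begin{enumerate}[label=(\roman*)]
\item $x\succ z$ and not $z\,P\,x$; and $z\succ y$ and not $y\,P\,z$.
\item $x\,P\,z$; and $z\succ y$ and not $y\,P\,z$.
\item $x\succ z$ and not $z\,P\,x$; and $z\,P\,y$.
\end{enumerate}
In case (i) the offer \emph{misses an opportunity}, and in cases (ii) and (iii) it \emph{takes a risk}.
\end{definition}

A history is \emph{error-free} if none of its offers was an error when made. A strategy is error-free if every history on its path is.

\section{The chair's draft}\label{sec:draft}

\begin{definition}
The \emph{draft} of a proto-ranking $P$ is the relation $\widehat P$ given by
\begin{equation}\label{eq:draft}
a\,\widehat P\,b
\quad\iff\quad
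a\,P\,b, \quad\text{or}\quad a\succ b \text{ and not } b\,P\,a .
\end{equation}
\end{definition}

Thus $\widehat P$ follows $P$ on ranked pairs and $\succ$ on unranked pairs. The first draft is $\succ$, and the last is the outcome. A draft is always total and asymmetric, though in general it need not be transitive.

\begin{observation}\label{obs:error}
Offering an unranked pair $x\succ y$ at $P$ is an error iff $x\,\widehat P\,z\,\widehat P\,y$ for some $z$.
\end{observation}

\begin{proof}
Expand $x\,\widehat P\,z$ and $z\,\widehat P\,y$ using \eqref{eq:draft}. Of the four combinations, $x\,P\,z\,P\,y$ is impossible since $x,y$ are unranked. The other three are (i)--(iii).
\end{proof}

\begin{lemma}\label{lem:swap}
Along an error-free history, every draft is a ranking. A vote on $x\succ y$ leaves the draft unchanged if $x$ wins, and reverses only the pair $x,y$ if $y$ wins.
\end{lemma}

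\begin{proof}
The first draft $\succ$ is a ranking. Suppose that the current draft $L=\widehat P$ is a ranking, and that $x\succ y$ is offered without error. By Observation~\ref{obs:error}, $x$ is immediately above $y$ in $L$. Let $L'$ be $L$ if $x$ wins, and $L$ with $x$ and $y$ swapped if $y$ wins.

Then $L'$ is a ranking that agrees with $L$ on all pairs other than $x,y$. It contains $P$ and the result of the vote, so by transitivity it contains the new proto-ranking $P'$. A pair unranked by $P'$ was unranked by $P$ and is not $x,y$, so $L'$ orders it according to $\succ$. Hence $L'$ is the draft of $P'$.
\end{proof}

\section{Characterisation of regret-free strategies}\label{sec:main}

The following combines Theorems 2 and 3 of CS.

\begin{theorem}\label{thm:main}
These three properties of a strategy $\sigma$ are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\sigma$ is error-free.
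\item $\sigma$ is efficient.
\item $\sigma$ is regret-free.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(a) implies (b).} Let $R$ be the outcome under $W$. By Lemma~\ref{lem:swap}, $R$ arises from $\succ$ by reversing only pairs $x\succ y$ on which $y$ won a vote. So $x\succ y$ and $x\,W\,y$ imply $x\,R\,y$.

\smallskip
\emph{(b) implies (c).} (This step is CS's Lemma 1.) Let $R$ be the outcome under $W$, and let $R'\neq R$ be $W$-reachable. Choose $x$ immediately above $y$ in $R'$ with $y\,R\,x$. Observation~\ref{obs:reach} gives $x\,W\,y$, so efficiency forces $y\succ x$. Since $y\,R\,x$ but not $y\,R'\,x$, the ranking $R'$ is not more aligned with $\succ$ than $R$.

\smallskip
\emph{(c) implies (a).} Suppose that $\sigma$ is not error-free. Then its path contains an error-free history $h$ after which it errs, by offering $x\succ y$ say. Let $P$ be the proto-ranking at $h$, and let $L=\widehat P$. By Lemma~\ref{lem:swap}, $L$ is a ranking, and by Observation~\ref{obs:error}, $x$ and $y$ are not adjacent in it.

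Let $W$ agree with $L$ except that $y\,W\,x$, and let $R$ be the outcome of $\sigma$ under $W$. Three facts show that $R$ is not $W$-unimprovable.
\begin{itemize}[label=--]
\item $L$ is $W$-reachable by Observation~\ref{obs:reach}, as the reversed pair is not adjacent.
\item $L\neq R$. Indeed, $P\subseteq W$ because $P$ leaves $x,y$ unranked. So under $W$, the strategy generates $h$ and then offers $x,y$, and $y$ wins. Thus $P\subseteq R$ and $y\,R\,x$, whereas $x\,L\,y$.
\item $L$ is more aligned with $\succ$ than $R$. For if $a\succ b$ and $a\,R\,b$, then $b\,P\,a$ fails since $P\subseteq R$, so $a\,L\,b$ by \eqref{eq:draft}. \qedhere
\end{itemize}
\end{proof}

\begin{example}
Let $1\succ2\succ3\succ4$, and write rankings as lists from the top down. The chair offers $2,3$, and $3$ wins, so her draft becomes $1324$. She may now safely offer $1,3$ or $2,4$. Offering $1,4$ would miss an opportunity, while offering $1,2$ or $3,4$ would take a risk. Suppose that she offers $1,2$, and that the majority agrees with $1324$ except that $2$ beats $1$. However she continues, the outcome is $3214$. The more aligned ranking $1324$ was reachable.
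\end{example}

\section{Existence, tightness and priorities}\label{sec:further}

\subsection{Insertion sort}

Name the alternatives $1\succ\cdots\succ n$. \emph{Insertion sort} has rounds $k=n-1,\dots,1$. When round $k$ begins, the alternatives $k+1,\dots,n$ have been ranked, say as $z_1,\dots,z_{n-k}$ from the top down. The chair pits $k$ against $z_1,z_2,\dots$ until $k$ wins or the list is exhausted.

\begin{corollary}[CS, Theorem 1]
Insertion sort satisfies (a)--(c). In particular, regret-free strategies exist.
\end{corollary}

\begin{proof}
When $k$ is about to meet $z_j$, the draft is
\[
1,\dots,k-1,\;z_1,\dots,z_{j-1},\;k,\;z_j,\dots,z_{n-k}.
\]
The pair offered is adjacent, so Observation~\ref{obs:error} and Theorem~\ref{thm:main} apply.
\end{proof}

\subsection{Tightness}

The next two results are CS's Propositions 2 and 1, respectively.

\begin{proposition}\label{prop:continue}
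At every non-terminal error-free history, some offer is not an error.
\end{proposition}

\begin{proof}
The draft is a ranking. If $P$ ranked all of its adjacent pairs, then $P$ would equal it, and the history would be terminal. So some adjacent pair is unranked, and offering it is not an error.
\end{proof}

\begin{proposition}
If $R$ is $W$-reachable and $W$-efficient, then $R$ is the outcome under $W$ of a regret-free strategy.
\end{proposition}

\begin{proof}
I build an error-free history under $W$, maintaining $P\subseteq R$. Suppose that the history so far is non-terminal, with draft $L$.

If $L\neq R$, choose $x$ immediately above $y$ in $L$ with $y\,R\,x$. This pair is unranked because $P\subseteq L\cap R$, so $x\succ y$. The efficiency of $R$ then gives $y\,W\,x$. Offer this pair. If instead $L=R$, offer any unranked adjacent pair; the upper alternative wins by Observation~\ref{obs:reach}.

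Either way the offer is not an error and its result agrees with $R$, so the history ends at $R$. Let the chair follow this history while the votes conform to it, and use Proposition~\ref{prop:continue} otherwise. This strategy is error-free, hence regret-free.
\end{proof}

\subsection{Priorities}

Draw $W$ uniformly at random, and let $D_k$ count the alternatives worse than $k$ that the outcome ranks above $k$. Let $B_0$ be the set of all strategies. Let $B_k$ consist of those members of $B_{k-1}$ that minimise $\Pr(D_k\geq m)$ over $B_{k-1}$ for all $m$ simultaneously. The members of $B_n$ are called \emph{lexicographic}.\footnote{CS use the equivalent statistic $N_k=n-k-D_k$.}

\begin{theorem}[CS, Theorem 4]\label{thm:lex}
The lexicographic strategies are those whose outcome coincides with that of insertion sort under every majority will.
\end{theorem}

The appendix gives a proof.

\section{Concluding remarks}\label{sec:concl}

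\subsection{Comparison with the original proof}\label{sec:compare}

To show that (a) implies (b), CS prove by cases that a three-alternative pattern, a `missed opportunity', never forms in the proto-ranking, and that in its absence transitivity never works against the chair. That pattern is exactly a three-cycle in the draft. Lemma~\ref{lem:swap} replaces this analysis with the fact that swapping adjacent entries of a list gives another list.

The larger saving is in showing that (c) implies (a). CS distinguish five configurations, grouped into three cases. They build an auxiliary ranking using Suzumura's extension theorem, confine the outcome's departures from it to an interval, and in the harder cases rearrange that interval to get an improvement. Here the improvement is always the draft. Since the draft is more aligned than \emph{every} ranking that extends $P$, nothing needs to be known about play after the error.

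As a by-product, a strategy that is not regret-free already fails under a majority will that differs from a ranking on a single pair.

\subsection{Extensions}

CS also allow \emph{indecisive votes}: both $x\,W\,y$ and $y\,W\,x$ may hold, in which case the strategy chooses the winner. Histories still record only winners. Count it as a further error to choose the $\succ$-worse alternative in such a vote. Observation~\ref{obs:reach} and Lemma~\ref{lem:swap} remain valid, and so does Theorem~\ref{thm:main}. In the first implication, an error-free chair lets $y$ prevail over $x\succ y$ only when $x\,W\,y$ fails. The second implication is unchanged. So is the third, unless the first error is of the new kind, on a pair $x\succ y$. In that event, take $W=L\cup\{(y,x)\}$, and the same three facts hold.

Finally, CS allow strategies to condition on \emph{individual ballots}, with each voter's behaviour an arbitrary total and asymmetric relation. Only the third implication needs comment. To reproduce $h$, keep every voter's ballot on the pairs already offered, and let all voters follow $W$ on the remaining pairs. This profile has majority will $W$, and the argument goes through.

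\appendix
\section*{Appendix: proof of Theorem~\ref{thm:lex}}

This proof shortens that of CS but keeps their ideas, namely a coin-tossing bound and the use of transitive majority wills to detect when it is slack.

Write $\X_k=\{k,\dots,n\}$. A \emph{$k$-vote} is a vote between $k$ and a member of $\X_{k+1}$, called its \emph{opponent}. A strategy \emph{inserts $k$} if, at every $k$-vote on its path, the opponent is already ranked above all other members of $\X_{k+1}$ that $k$ has not yet met. Insertion sort inserts every $k$. Note that when $u$ beats $v$ at $P$, any newly ranked pair $(a,b)$ satisfies
\begin{equation}\label{eq:new}
(a=u \text{ or } a\,P\,u)\quad\text{and}\quad(b=v \text{ or } v\,P\,b).
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\sigma$ insert $1,\dots,k-1$. On its path, whenever one member of $\X_k$ is ranked above another, a chain of victories within $\X_k$ leads from the first to the second.
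\end{lemma}

\begin{proof}
By \eqref{eq:new}, a vote within $\X_k$ preserves this property. Any other vote is a $j$-vote with $j<k$, and it suffices to show that this ranks no new pair $(a,b)$ in $\X_{j+1}$. The opponent $y$ is already ranked against all other members of $\X_{j+1}$: below the earlier opponents of $j$, and above the rest. If $j$ wins, then \eqref{eq:new} requires $a\,P\,j$. As $j,y$ were unranked, this excludes $a=y$ and $y\,P\,a$, so $a\,P\,y$. Then \eqref{eq:new} gives $a\,P\,b$, so the pair is not new. The case in which $j$ loses is symmetric.
\end{proof}

\begin{lemma}\label{lem:coin}
Let $\sigma$ insert $1,\dots,k-1$. Then $\Pr(D_k\geq m)\geq2^{-m}$ for $1\leq m\leq n-k$, with equality for all such $m$ iff $\sigma$ inserts $k$. In that case, $k$ meets the members of $\X_{k+1}$ in the order of the outcome, from the top down, until it wins or has met them all.
\end{lemma}

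\begin{proof}
Let $E_m$ be the event that $k$ wins none of its first $m$ $k$-votes (or none at all, if fewer occur). Each vote is a fresh toss of a fair coin. So $\Pr(E_m)\geq2^{-m}$, with equality if at least $m$ such votes always occur on $E_m$. On $E_m$, either $k$ loses to $m$ worse alternatives, or it wins no $k$-vote and finishes last in $\X_k$ by Lemma~\ref{lem:chain}. Hence $E_m\subseteq\{D_k\geq m\}$, which gives the bound.

Suppose that $\sigma$ inserts $k$. Then the opponents of $k$ come from the top of $\X_{k+1}$ downwards, skipping none, and a win ranks $k$ above all those that remain. If $k$ never wins, then it finishes last in $\X_k$. By Lemma~\ref{lem:chain} it then lost directly to the lowest member of $\X_{k+1}$, and so met them all. This proves the final claim. It follows that $D_k\geq m$ iff $k$ has at least $m$ $k$-votes and loses the first $m$, and that this event is $E_m$. Its probability is $2^{-m}$.

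Suppose that $\sigma$ does not insert $k$. Take the first offending $k$-vote along some history, say the $m$th $k$-vote, held at $P$ with opponent $y$. Some unmet $z\in\X_{k+1}\setminus\{y\}$ is not ranked below $y$. The earlier opponents are all ranked above $y$, so $k$ lost to each of them, since $k,y$ are unranked. By Lemma~\ref{lem:chain}, $k\,P\,z$ fails.

Now let $k$ beat $y$. By \eqref{eq:new}, $k$ is still not ranked above $z$, so the new proto-ranking extends to a ranking $W$ with $z\,W\,k$. Under the majority will $W$, the same history occurs, and the outcome is $W$ itself because $W$ is transitive. Then $k$ wins its $m$th $k$-vote, but finishes below $z$ and its $m-1$ earlier opponents. So $W$ lies in $\{D_k\geq m\}$ but not in $E_m$, and the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
Insertion sort attains all the bounds in Lemma~\ref{lem:coin}. So by induction, $B_k$ consists of the strategies that insert $1,\dots,k$. By the lemma's final claim, a member of $B_n$ places each $k$ among $\X_{k+1}$ by the same rule as insertion sort. Downward induction on $k$ shows that their outcomes agree. Conversely, insertion sort belongs to $B_n$, and membership of $B_n$ depends only on outcomes.
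\end{proof}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Bj\"orner, A., \& Wachs, M. L. (1991). Permutation statistics and linear extensions of posets. \emph{Journal of Combinatorial Theory, Series A}, 58(1), 85--114.
\item Black, D. (1958). \emph{The theory of committees and elections}. Cambridge University Press.
\item Chatel, G., Pilaud, V., \& Pons, V. (2019). The weak order on integer posets. \emph{Algebraic Combinatorics}, 2(1), 1--48. arXiv:1701.07995.
\item Curello, G., \& Sinander, L. (2023). Agenda-manipulation in ranking. \emph{Review of Economic Studies}, 90(4), 1865--1892. arXiv:2001.11341.
\item Dwork, C., Kumar, R., Naor, M., \& Sivakumar, D. (2001). Rank aggregation methods for the Web. \emph{Proceedings of the 10th International Conference on World Wide Web}, 613--622.
\item Farquharson, R. (1969). \emph{Theory of voting}. Yale University Press.
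\item Knuth, D. E. (1998). \emph{The art of computer programming, Vol.~3: Sorting and searching} (2nd ed.). Addison-Wesley.
\item R\'edei, L. (1934). Ein kombinatorischer Satz. \emph{Acta Litterarum ac Scientiarum (Szeged)}, 7, 39--43.
\end{list}

\end{document}
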